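# A new family of three-weight cyclic codes with two zeros, and a classification for small exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Gao and Zhou constructed five families of three-weight ternary cyclic codes whose duals have two zeros. Li, Li, Helleseth and Ding extended these to all odd characteristics. We find a further infinite family, over $\mathbb F_7$, which is inequivalent to these and also yields optimal duals. We then prove a converse in every odd characteristic: among exponents given by fractions of small height, the known families and the new one are the only three-weight codes.

## 1. Results

Throughout, $p$ is an odd prime, $m\ge3$ is odd, $q=p^m$ and $N=(q-1)/2$. Let $C_v$ be the cyclic code with words
$$c(a,b)=\big(\mathrm{Tr}_{q/p}(ax+bx^v)\big)_{x\in\mathbb F_q^*},\qquad a,b\in\mathbb F_q .$$
Put $H=\{c^{v-1}:c\in\mathbb F_p^*\}$ and $h=|H|$. We say that $C_v$ has **type $(h,\kappa)$** if it has dimension $2m$, has
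$$\frac h2(q-1)\Big(\frac q\kappa\pm\sqrt{\frac q\kappa}\Big)\quad\text{words of weight}\quad\frac{p-1}{p}\Big(q\mp\frac{\sqrt{\kappa q}}h\Big),$$
and all its other nonzero words have weight $(p-1)q/p$. Tables I and II of [1] are the types $(2,p)$ and $(1,p)$.

For coprime integers $A\ge|B|\ge1$ with $p\nmid AB$, write $v\sim A/B$ if, for some $j$,
$$Bv\equiv p^jA\pmod N\qquad\text{or}\qquad Av\equiv p^jB\pmod N.$$

**Known results.** The following exponents give at most three nonzero weights.

* **(F1)** $v\sim(p^k+1)/2$, with $k\ge1$. Taking $k=m$ covers $v\sim1$.
* **(F2)** $v\sim p^{2k}-p^k+1$, with $k\geq1$ and $v\equiv1\pmod{p-1}$.
* **(F3)** $v\sim p^k+1$, with $k\ge0$ and $v$ even.

These go back to Trachtenberg [3], Helleseth [4], Yuan–Carlet–Ding [5], Luo–Feng [6] and Zhou–Ding [7]. The five families of [1] satisfy $(3^k+1)v\equiv2\pmod{q-1}$, so they lie in (F1). Their general form is due to Li, Li, Helleseth and Ding [2, Theorem 1]. For $p=3$ there are also the exponents $3^r+2$ with $2r\equiv1\pmod m$ [8] or $4r\equiv1\pmod m$ [9]. To my knowledge, no other infinite family with $\kappa=p$ was known, up to equivalence.

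**New results.** We add the family

* **(F4)** $p=7$, $v\sim5/2$ and $v$ even; for example, $v=(7^m+9)/4$.

**Theorem 1.** *For every odd $m\ge3$ and every $v$ in (F4), the following hold.*

1. *$C_v$ is a $[7^m-1,2m]$ code of type $(2,7)$. Its nonzero weights are $6\cdot7^{m-1}$ and $6\cdot7^{m-1}\pm3\cdot7^{(m-1)/2}$.*
2. *$C_v$ is not monomially equivalent to any code in (F1)–(F3).*
3. *Its first $n=(7^m-1)/3$ coordinates form a constacyclic code whose dual is a distance-optimal $[n,n-2m,4]$ code.*

For $m=3$ and $v=88$, the weight enumerator is $1+19152y^{273}+84132y^{294}+14364y^{315}$.

**Theorem 2.** *Let $C_v$ have dimension $2m$.*

1. *If $v$ is in (F1)–(F4), then $C_v$ has type $(h,\kappa)$. Here $\kappa=p^{\gcd(k,m)}$ in (F1) and (F2), and $\kappa=p$ in (F3) and (F4).*
2. *Conversely, let $v\sim A/B$ with $A\le q^{1/14}/(2p^2)$. If $C_v$ has at most three nonzero weights, then $v$ is in (F1)–(F4).*

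The new statements are Theorem 1 and Theorem 2(2). In particular, the known ternary list is complete in this range. Some bound on $A$ is necessary, because the exponents of [9] have $A=O(q^{1/4})$. I do not claim that $1/14$ is best possible.

The proof of Theorem 1 is elementary apart from Weil's theorem. The exponent was suggested by the monodromy group $2.A_7$ of the sums attached to $x^5+tx^2$ [12]. Zhu [11] had earlier proved that the associated curves are supersingular. Theorem 2(2) uses Deligne's theorem [13] and a classification by Katz and Tiep [12], which depends on the classification of finite simple groups.

## 2. Preliminaries

Let $\psi$ and $\eta$ be the canonical additive character and the quadratic character of the field in use. Let $S$ be the group of nonzero squares of $\mathbb F_q$. Let $\lambda$ generate $\mathbb F_p^*$; it is a nonsquare in every extension of odd degree.

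The scalar multiples of the columns of $C_v$ form the multiplicative group
$$D=\{(cx,cx^v):c\in\mathbb F_p^*,\ x\in\mathbb F_q^*\},\qquad|D|=h(q-1).$$
Define the integer
$$P(a,b)=h+\sum_{(y,z)\in D}\psi(ay+bz).$$
Then $\mathrm{wt}\,c(a,b)=\frac{p-1}p\big(q-P(a,b)/h\big)$, and $P(a,0)=0$ for $a\ne0$.

Let $\nu$ be the number of pairs in $D\times D$ with sum $(1,1)$. Summing over $(a,b)\neq(0,0)$, orthogonality gives
$$\sum P=hq(q-1),\quad\sum P^2=hq^2(q-1),\quad\sum P^3=hq^2(q-1)(\nu+3h-h^2).\tag{1}$$

**Lemma 3.** *Suppose that $\dim C_v=2m$ and $P(a,b)^2\in\{0,\kappa q\}$ for all $(a,b)\ne(0,0)$. Then $C_v$ has type $(h,\kappa)$. If $(h,\kappa)=(2,p)$, its first $n=2(q-1)/(p-1)$ coordinates form a constacyclic code whose dual is a distance-optimal $[n,n-2m,4]$ code.*

*Proof.* The first two identities in (1) give the frequencies.

Now let $(h,\kappa)=(2,p)$. The $n$-th power of a primitive element is a square of $\mathbb F_p^*$, so it equals its own $v$-th power. Hence the first $n$ coordinates form a constacyclic code, whose columns represent the $n$ points of $D/\mathbb F_p^*$.

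Since $P^3=pqP$, (1) gives $\nu=p-2$. The pairs $((c,c),(1-c,1-c))$ with $c\in\mathbb F_p\setminus\{0,1\}$ account for all of these. So no three columns are dependent. Distance $5$ is impossible for this length and dimension, because a ball of radius $2$ has $1+(q-1)(2q-p+1)>q^2$ elements. ∎

For $p=3$ this includes the optimality statements of [1].

Next we use the splitting into squares and nonsquares from [1]. Let $v\sim A/B$. Multiplying $v$ by a power of $p$ changes neither $C_v$ nor $H$, so assume $j=0$. Put
$$M=\{(c,c')\in\mathbb F_p^*\times\mathbb F_p^*:c'/c\in H\}.$$
The coefficient of $v$ in the defining congruence is prime to $N$, and $\mathbb F_q^*=\mathbb F_p^*S$. After exchanging the two coordinates if necessary, we therefore have
$$D=M\cdot\{(s^A,s^B):s\in S\},$$
$$(p-1)P(a,b)=\sum_{(c,c')\in M}\ \sum_{x}\psi(cax^{2A}+c'bx^{2B}).\tag{2}$$
If $B<0$, the term $x=0$ is read as $1$.

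For $B>0$ and $\theta\in\{1,\eta\}$, put
$$F_\theta(a,b)=\sum_x\theta(x)\psi(ax^A+bx^B),$$
where the trivial character takes the value $1$ at $0$. The inner sum in (2) is $(F_1+F_\eta)(ca,c'b)$, and $F_\theta(\lambda^Aa,\lambda^Bb)=\theta(\lambda)F_\theta(a,b)$. Hence
$$H=\langle\lambda^{A-B}\rangle\quad\Longrightarrow\quad P=\frac h{p-1}\,\mathrm{Tr}_{\mathbb Q(\zeta_p)/\mathbb Q}F_1.\tag{3}$$
The hypothesis of (3) holds when $v$ is even and $A-B$ is odd. Indeed, $v-1$ and $A-B$ are then both odd and have the same gcd with $(p-1)/2$.

## 3. Proof of Theorem 1

Take $p=7$ and $(A,B)=(5,2)$. Put $f(x)=ax^5+bx^2$ and $T=\sum_{x\in\mathbb F_q}\psi(f(x))$. Since $f(2x)=4f(x)$, we have $T\in\mathbb Q(\sqrt{-7})$. By (3), $h=2$ and $P=T+\overline T$.

**Proposition 4.** *Let $ab\ne0$, $w=4b^2/a$ and $g(X)=X^7+a^{-1}X^2+w^7$. Then $(T+\overline T)^2=7q$ if $g$ is irreducible over $\mathbb F_q$, and $T+\overline T=0$ otherwise.*

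*Proof.* By Weil's theorem [17, §5.4],
$$L(z)=\sum_{u\in\mathbb F_q[X]\text{ monic}}\psi\Big(\sum_{u(x)=0}f(x)\Big)z^{\deg u}=\prod_{i=1}^4(1-\sqrt q\,\beta_iz),$$
where roots are counted with multiplicity, $|\beta_i|=1$, and $T=-\sqrt q\sum\beta_i$. For $\deg u\le4$, Newton's identities express the argument of $\psi$ in the elementary symmetric functions of the roots:
$$a(e_1^5-5e_1^3e_2+5e_1e_2^2+5e_1^2e_3-5e_2e_3-5e_1e_4)+b(e_1^2-2e_2).$$

In degree $4$, summing over $e_4$ forces $e_1=0$, and then summing over $e_3$ forces $e_2=0$. So the coefficient of $z^4$ is $q^2$, and
$$\beta_1\beta_2\beta_3\beta_4=1.\tag{4}$$

In degree $2$, write $s=e_1$. The argument is $5ase_2^2-(5as^3+2b)e_2+as^5+bs^2$. The terms with $s=0$ sum to zero. Let $\mathfrak g$ be the quadratic Gauss sum. Completing the square in $e_2$ and using $-1/5=4$ gives
$$q\sum_{i<j}\beta_i\beta_j=\mathfrak g\sum_{s\ne0}\eta(5as)\,\psi\Big(-\frac{as^5}4+\frac ws\Big).$$

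Let $r_n$ be the number of roots of $g$ in $\mathbb F_{q^n}$. Since $\psi(x^7)=\psi(x)$,
$$q(r_1-1)=\sum_{y\ne0}\sum_x\psi(y^7g(x))=\sum_{y\ne0}\psi(wy)\sum_x\psi(a^{-1}y^7x^2+yx)=\mathfrak g\sum_{y\neq0}\eta(ay)\,\psi\Big(wy-\frac a{4y^5}\Big).$$
Putting $y=1/s$ shows that $\sum_{i<j}\beta_i\beta_j=\eta(5)(r_1-1)$. The same computation applies over $\mathbb F_{q^n}$, where $\eta(5)=(-1)^n$ because $m$ is odd. Thus
$$\sum_{i<j}(-\beta_i\beta_j)^n=r_n-1\qquad(n\ge1).$$

The polynomial $g$ is separable. If its irreducible factors have degrees $d_1,\dots,d_t$, equality of power sums gives
$$\prod_{i<j}(X+\beta_i\beta_j)=\frac{(X^{d_1}-1)\cdots(X^{d_t}-1)}{X-1}.$$
At $X=1$, the right side is $7$ if $t=1$ and $0$ otherwise. By (4),
$$(1+\beta_1\beta_2)(1+\beta_1\beta_3)(1+\beta_1\beta_4)=\beta_1\sum_i(\beta_i+\beta_i^{-1}),$$
and the other three factors $1+\beta_i\beta_j$ are the complex conjugates of these. So the left side at $X=1$ is $(T+\overline T)^2/q$. ∎

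If $b=0\neq a$, then $T=0$, since $5\nmid q-1$. If $a=0\ne b$, then $T$ is purely imaginary. Hence $P^2\in\{0,7q\}$ for all $(a,b)\neq(0,0)$. In particular, each such pair gives a nonzero word. Lemma 3 now proves parts 1 and 3.

For part 2, a monomial equivalence induces an $\mathbb F_7$-linear automorphism of $\mathbb F_q^2$ carrying one set $D$ to the other. In (F2) and (F3) we have $h=1$ and $h=6$, so $|D|$ differs from ours. In (F1), the nonzero quadratic form $\mathrm{Tr}(y^2-z^{7^k+1})$ vanishes on $D$.

In (F4), $D$ contains every $(x^5,x^2)$ with $x\neq0$. A quadratic form is an $\mathbb F_q$-combination of products of two of the functions $y^{7^i},z^{7^j}$. These products restrict to monomials in $x$ whose exponents have nonzero base-$7$ digits
$$\{5,5\},\quad\{3,1\},\quad\{2,2\},\quad\{4\},\quad\{5,2\}\quad\text{or}\quad\{1\}.$$
The digits and their cyclic positions determine the product. So the monomials are distinct characters of $\mathbb F_q^*$, and no nonzero quadratic form vanishes on $D$. This proves Theorem 1. ∎

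## 4. Quadratic forms and Theorem 2(1)

Let $Q=p^f$ with $f\geq1$, and let $n>l\ge0$ be coprime. Consider
$$A=(Q^n+1)/d,\qquad B=(Q^l+1)/d.$$
We call this a **symplectic pair** if $n+l$ is odd and $d=2$. We call it a **unitary pair** if $n,l$ are odd and $d=Q+1$.

In both cases $A\equiv B\equiv1\pmod{(p-1)/2}$, so $H\subseteq\{\pm1\}$. Put
$$R(a,b)=\sum_x\psi(ax^{Q^n+1}+bx^{Q^l+1}),\qquad W(a,b)=\frac1{p-1}\sum_{c\in\mathbb F_p^*}R(ca,cb).$$
Since $\gcd(p^k+1,q-1)=2$ for every $k$, (2) gives
$$P(a,b)=\sum_{\epsilon\in H}W(a,\epsilon b).\tag{5}$$
For the same reason, $W(0,b)=0$ when $b\ne0$.

Let $a\neq0$. The radical of the quadratic form in $R$ consists of the $\mathbb F_q$-points of
$$E=\{x\in\overline{\mathbb F}_p:\ell(x)=0\},\qquad \ell(x)=ax^{Q^n}+(ax)^{Q^{-n}}+bx^{Q^l}+(bx)^{Q^{-l}}.$$
This is an $\mathbb F_Q$-space of dimension $2n$. Following van der Geer and van der Vlugt [14], define
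$$\langle x,y\rangle=\sum_{i=1}^n(ax^{Q^n}y-axy^{Q^n})^{Q^{-i}}+\sum_{i=1}^l(bx^{Q^l}y-bxy^{Q^l})^{Q^{-i}}.$$
We have $\langle x,y\rangle^Q-\langle x,y\rangle=y\ell(x)-x\ell(y)$, so this is an alternating $\mathbb F_Q$-valued form on $E$. It is nondegenerate, because for $x\ne0$ its $Q^n$-th power is a polynomial in $y$ of degree $Q^{2n-1}$.

The map $\phi(x)=x^q$ is semilinear on $E$ and satisfies $\langle\phi x,\phi y\rangle=\langle x,y\rangle^q$. Put $e=\gcd(f,m)$. Let $j$ be the $\mathbb F_{p^e}$-dimension of the fixed space of $\phi$, and let $j'$ be the same number for $(a,-b)$. The standard evaluation of quadratic Gauss sums gives
$$W(a,b)^2=qp^{ej}\ \text{ for odd }j,\qquad W(a,b)=0\ \text{ for even }j.\tag{6}$$

**Symplectic pairs.** Put $\Phi=\phi^{f/e}\in Sp_{2n}(Q)$, and choose $u\ne0$ with $u^Q=-u$. The space attached to $(a,-b)$ is $u^{-1}E$, and $\Phi(u)=-u$ because $m/e$ is odd. Galois descent gives
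$$j=\dim\ker(\Phi-1),\qquad j'=\dim\ker(\Phi+1).\tag{7}$$

**Unitary pairs.** Now $E$ is an $\mathbb F_{Q^2}$-space of dimension $n$, and $\langle ux,y\rangle=\langle x,u^Qy\rangle$ for $u\in\mathbb F_{Q^2}$. So $\langle\ ,\ \rangle$ is the trace of a unique nondegenerate skew-Hermitian form $[\ ,\ ]$, and $[\phi x,\phi y]=[x,y]^q$. On fixed vectors this form takes values in $\mathbb F_{p^e}\subseteq\mathbb F_Q$, so it is alternating there. Hence:
$$\text{a nondegenerate subspace of odd dimension has no basis of fixed vectors.}\tag{8}$$

*Proof of Theorem 2(1).* By Lemma 3, it suffices to find the values of $P^2$.

Case (F1) is symplectic with $n=1$. Since $\det\Phi=1$, (7) shows that $j$ and $j'$ are not both odd. By (5) and (6), $P^2\in\{0,p^eq\}$.

Case (F2) is unitary with $n=3$ and $H=1$. By (8), $j\le2$, and the same conclusion follows.

In (F3), formula (3) applies with $h=p-1$. If $a=0\ne b$, then $F_1=0$. If $a\ne0$, the form $\mathrm{Tr}(ax^{p^k+1})$ is nondegenerate, so $F_1=\pm\mathfrak g\zeta_p^i$ for some $i$. Thus $P^2\in\{0,pq\}$.

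Case (F4) is Theorem 1. ∎

## 5. Proof of Theorem 2(2)

We may assume $(A,B)\ne(1,1)$. Put $\rho=2p^2A$, so that $\sqrt q\ge\rho^7$.

We shall use Stickelberger's theorem. If $\omega$ is the Teichmüller character of a finite field $k$ and $0\le i<|k|-1$, then $\mathfrak g_i=\sum_{x\neq0}\omega^{-i}(x)\psi(x)$ has $p$-adic valuation $s(i)/(p-1)$. Here $s$ is the base-$p$ digit sum.

### Step 1. The weights are symmetric, and $B>0$

On nonzero pairs, $P$ takes the value $0$ and nonzero values $P_1,P_2$, possibly equal. Weil's bound in (2) gives $|P_i|\le\rho\sqrt q$. As in [10], inserting (1) into $\sum P(P-P_1)(P-P_2)=0$ yields
$$\nu+3h-h^2=P_1+P_2-P_1P_2/q.$$
In particular, $q\mid P_1P_2$.

The set $D$ lies on the $p-1$ irreducible curves $y^B=cz^A$ with $c\in\mathbb F_p^*$, each of degree at most $2A$. The map $(y,z)\mapsto(1-y,1-z)$ sends none of them to a curve in this list, as one sees by clearing denominators and comparing coefficients of $z$. By Bézout's theorem, $\nu\le4p^2A^2$. Hence $|P_1+P_2|\le3\rho^2$.

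Suppose $P_1+P_2\ne0$. Then one $P_i$ has $p$-part at most $3\rho^2$. The other has absolute value at least $q/(3\rho^2)>\rho\sqrt q$, which is impossible. So $P^2\in\{0,\kappa q\}$ for a positive integer $\kappa$.

If $B<0$, take $i=(p-1)|B|$ and $j=(p-1)A$. Then $y^iz^j=1$ on $D$, so
$$\sum_{a,b\ne0}\omega^{-i}(a)\omega^{-j}(b)P(a,b)=|D|\,\mathfrak g_i\mathfrak g_j.$$
The left side has valuation at least $m/2$. The right side has valuation at most $2\log_p\rho\le m/7$. This contradiction shows that $A>B\ge1$.

### Step 2. Passing to infinitely many fields

For $(c,c')\in M$ and $\theta\in\{1,\eta\}$, consider the $\ell$-adic sheaf on $\mathbb A^1_{\mathbb F_p}$ whose trace at $t\in k$ is $-|k|^{-1/2}F_\theta(c,c't)$. These are the standard Fourier transform sheaves studied in [12]. Each is lisse, geometrically irreducible and pure of weight $0$. Its rank is $A-1$ for $\theta=1$ and $A$ for $\theta=\eta$. Its slopes at infinity are at most $A/(A-B)\le A$.

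Write $\mathcal F_\theta$ for the sheaf with $c=c'=1$. Let $\mathcal V$ be the direct sum of all these sheaves; its rank is at most $\rho$. Let $G\subseteq G_{\rm ar}$ be its geometric and arithmetic monodromy groups.

The group $G_{\rm ar}/G$ is finite. Indeed, at $t=0$ over a field containing $\mu_{2A}$, the eigenvalues of a summand are, up to roots of unity, the normalized Gauss sums of the nontrivial $\chi$ with $\chi^A=\theta$. This set of characters is closed under inversion, so the product of the eigenvalues is a root of unity. By [13, §1.3], each summand has determinant of finite order, and $G_{\rm ar}/G$ is finite.

Let $\gamma$ be a Frobenius element of degree $m$. For a representation $\Lambda$ of $G_{\rm ar}$, the Euler–Poincaré formula gives $\dim H^1_c\le A\dim\Lambda$. Deligne's theorem then gives, in every complex embedding,
$$\Big|\frac1q\sum_{t\in\mathbb F_q}\mathrm{tr}\,\Lambda(\mathrm{Frob}_t)-\mathrm{tr}(\gamma\mid\Lambda^G)\Big|\le\frac{A\dim\Lambda}{\sqrt q}.\tag{9}$$
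The main term is a sum of roots of unity. It is also the mean of $\mathrm{tr}\,\Lambda$ over $K$, the intersection of $\gamma G$ with a maximal compact subgroup of $G_{\rm ar}$.

Let $Y$ be the character of $\mathcal V$. It is real on $K$, since $\mathcal V$ is self-dual. By (2), $Y(\mathrm{Frob}_t)=-(p-1)P(1,t)/\sqrt q$. So $Y^3=\mu Y$ at these Frobenius elements, where $\mu=(p-1)^2\kappa$. Weil's bound in (2) gives $\mu\le\rho^2$.

By (9), the mean of $(Y^3-\mu Y)^2$ over $K$ is an algebraic integer all of whose conjugates have absolute value at most $4A\rho^6/\sqrt q<1$. It is therefore zero. Hence $Y^3=\mu Y$ on $K$, and on $\gamma G$ by Zariski density.

Call $q'=p^{m'}$ **admissible** if $m'\equiv m$ modulo a fixed, sufficiently divisible even integer. Define $P$ over $\mathbb F_{q'}$ by (2), with the same $M$. Formulas (3) and (5)–(8) remain valid, and we have proved
$$P(1,t)^2/q'\in\{0,\kappa\}\qquad\text{for all admissible }q'\text{ and all }t\in\mathbb F_{q'}.\tag{$*$}$$
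By Chebotarev's theorem, in any finite monodromy group, every element of the coset of degree $m$ is a Frobenius element at some such $t$.

### Step 3. Finite monodromy

*We claim that $\mathcal F_1$ has finite monodromy. The same holds for $\mathcal F_\eta$ if $(x^A,x^B)\in D$ implies $x\in S$.*

Orthogonality gives
$$J:=\frac1q\sum_{t\in\mathbb F_q}P(1,t)\overline{F_\theta(1,t)}=h\theta(0)+\sum_{\zeta}\ \sum_{x:\,(\zeta x^A,x^B)\in D}\theta(x)\psi((\zeta-1)x^A).$$
Only $\zeta$ with $\zeta^B\in\mathbb F_p^*$ occur, and each inner sum runs over a union of cosets of $S$. In the cases of the claim, $\zeta=1$ contributes at least $N$. By Weil's bound, every other $\zeta$ contributes at most $2A\sqrt q$ in absolute value. Thus
$$|J|\ge N-2pA^2\sqrt q>q/4.$$

Suppose $\mathcal F_\theta$ has infinite monodromy. By irreducibility, the identity component $G^0$ has no nonzero invariants in it. So its character has mean zero on each connected component of $K$. But $Y$ is constant on each component, by Step 2. Applying (9) to $\mathcal V\otimes\mathcal F_\theta^\vee$ gives $|J|\le A^2\rho\sqrt q<q/4$. This contradiction proves the claim.

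We now use the following classification.

**Theorem (Katz–Tiep [12, Theorems 10.2.6 and 10.3.13]).** *Let $p$ be odd, and let $A>B\ge1$ be coprime and prime to $p$. If the geometric monodromy group $G_1$ of $\mathcal F_1$ is finite, then one of the following holds.*

* **(a)** *$(A,B)$ is a symplectic or unitary pair. For $n\geq2$, $G_1$ is the image of $Sp_{2n}(Q)$, respectively $SU_n(Q)$, in an irreducible Weil representation of degree $A-1$.*
* **(b)** *$(A,B)=(p^k+1,1)$ with $k\ge0$.*
* **(c)** *The data appear in the following table.*

| $p$ | $(A,B)$ | $G_1$ |
|---|---|---|
| 3 | $(5,4)$ | $3\times Sp_4(3)$ |
| 3 | $(7,2)$, $(7,4)$ | $6_1.PSU_4(3)$ |
| 5 | $(3,2)$ | $5\times SL_2(5)$ |
| 5 | $(7,1)$ | $2.J_2$ |
| 7 | $(5,2)$ | $2.A_7$ |

We have included the rank-one case $(2,1)$ in (b). For $p=3$ we treat it under (a).

### Step 4. Cases (b) and (c)

We first show that (3) applies. For $(7,1)$ with $p=5$, $v$ is odd because $N$ is even, and (3) applies if $v\equiv3\pmod4$. In all other cases $A-B$ is odd, and (3) applies if $v$ is even. Two possibilities must therefore be excluded.

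* $A-B$ and $v$ are both odd. Then $yz$ is a square for all $(y,z)\in D$.
* $p=5$, $(A,B)=(7,1)$ and $v\equiv1\pmod4$. Then $y/z$ is a fourth power for all $(y,z)\in D$.

In either case $(x^A,x^B)\in D$ forces $x\in S$, so $\mathcal F_\eta$ has finite monodromy. Hence $F_\eta(a,b)$ over $\mathbb F_{p^r}$ has valuation at least $r/2$ whenever $a\ne0$. To see this, scale $a$ to $1$ over a finite extension and consider the Frobenius eigenvalues.

We apply the usual digit-sum test for finite monodromy. If $Ai+Bj=(p^r-1)/2$, then
$$\sum_{a,b\ne0}\omega^{-i}(a)\omega^{-j}(b)F_\eta(a,b)=(p^r-1)\mathfrak g_i\mathfrak g_j.$$
So $s(i)+s(j)\ge r(p-1)/2$. The following choices violate this inequality.

| $p$ | $(A,B)$ | $(r,i,j)$ |
|---|---|---|
| any | $(p^k+1,1)$, $k\geq1$ | $(2k,(p^k-1)/2,0)$ |
| $\ge5$ | $(2,1)$ | $(1,1,(p-5)/2)$ |
| 3 | $(5,4)$, $(7,4)$ | $(2,0,1)$ |
| 3 | $(7,2)$ | $(3,1,3)$ |
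| 5 | $(3,2)$ | $(1,0,1)$ |
| 5 | $(7,1)$ | $(2,1,5)$ |
| 7 | $(5,2)$ | $(2,2,7)$ |

Thus (3) applies, and $v$ is even when $A-B$ is odd. Case (b) now gives (F3), and the case $p=7$ of (c) gives (F4). We exclude the rest of (c) using the character tables in [15]. Let $\chi$ be the character of $\mathcal F_1$.

**The case $p=3$.** The group $G_1$ contains the scalar $\zeta_3$. Let $z$ be a value of $\chi$ on $\gamma G_1$. By (3) and $(*)$, the three numbers $2\,\mathrm{Re}(\zeta_3^iz)$ lie in $\{0,\pm\sqrt\kappa\}$. Their sum is zero, and their squares sum to $6|z|^2$. Hence $|z|^2\in\{0,\kappa/3\}$.

The symmetric and exterior squares of $\chi$ are irreducible on $G_1$, of degrees $10,6$ or $21,15$. So the means of $|\chi|^2$ and $|\chi|^4$ on the coset are $1$ and $2$. It follows that $\kappa/3=2$, so $|F_1(1,t)|^2=2q'$ for some $q'$ and $t$. This is impossible, because $2$ is inert in $\mathbb Z[\zeta_3]$.

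**The case $p=5$.** The outer automorphisms of $SL_2(5)$ and $2.J_2$ move $\chi$. So $\gamma$ acts as an element of $G_1$ times a scalar. This scalar is a root of unity in $\mathbb Q(\zeta_5)$. It is real for $(7,1)$, where all traces are real. In both cases it therefore lies in $G_1$.

By (3) and $(*)$, $|\mathrm{Tr}_{\mathbb Q(\zeta_5)/\mathbb Q}(\sqrt5\,\chi)|$ takes at most one nonzero value on $G_1$. For $5\times SL_2(5)$, the character values $\zeta_5$ and $2\zeta_5$ give $5$ and $10$. For $2.J_2$, the character values $(3+\sqrt5)/2$ and $1+\sqrt5$ give $10$ and $20$. Both are contradictions.

### Step 5. Case (a)

If $n=1$, we are in (F1). So let $n\ge2$.

The spaces $E$ for $(a,b)=(1,t)$ form a finite étale cover of $\mathbb A^1$. Its geometric group $\Gamma$ preserves the forms of Section 4. Since $\mathbb A^1$ has no nontrivial geometric Galois cover of degree prime to $p$, $\Gamma$ lies in $\Sigma=Sp_{2n}(Q)$ or $\Sigma=SU_n(Q)$, respectively.

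Over every finite field $k$ of characteristic $p$, we have $|R(1,t)|^2=|k|\cdot|E\cap k|$. So the endomorphism sheaf of the pure sheaf attached to $R$ is geometrically the permutation representation on $E$. The sheaf attached to $R$ has $\mathcal F_1$ as a summand. Hence $\Gamma$ maps onto $G_1$ modulo scalars, which is $\Sigma/Z(\Sigma)$. As $\Sigma$ is quasisimple, $\Gamma=\Sigma$.

Chebotarev's theorem now realizes as $\phi$ every $q$-semilinear map that raises the form to the $q$-th power. In the unitary case the determinant is prescribed.

Choose $w,w'\in\mathbb F_Q$ with $\mathrm{Tr}_{Q/p^e}w\ne0$ and $\mathrm N_{Q/p^e}w'=-1$. On a plane with Gram matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, define
$$\phi_0(x,y)=(w'x^q,w'^{-1}y^q),\quad\phi_1(x,y)=(x^q+wy^q,y^q),\quad\phi_2(x,y)=(x^q,y^q).$$

**Symplectic pairs.** The $(f/e)$-th powers of these maps are $-1$, a nontrivial transvection, and $1$. By (7), the maps
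$$\phi_1\oplus\phi_0^{\oplus(n-1)}\qquad\text{and}\qquad\phi_1\oplus\phi_2\oplus\phi_0^{\oplus(n-2)}$$
have $(j,j')=(1,2n-2)$ and $(3,2n-4)$. By (5) and (6), $P^2/q'$ takes both values $p^e$ and $p^{3e}$. This contradicts $(*)$.

**Unitary pairs with $H=1$.** If $n=3$, we are in (F2). Let $n\ge5$. Over $\mathbb F_{Q^2}$, the maps $\phi_1$ and $\phi_2$ still have fixed spaces of dimensions $1$ and $2$.

Complete $\phi_1$, or $\phi_1\oplus\phi_2$, by orthogonal nondegenerate lines. On a line with form $\delta xy^Q$, where $\delta^Q=-\delta$, use $x\mapsto ux^q$ with $u^{Q+1}=\delta^{q-1}\in\mathbb F_Q^*$. Multiplying one such $u$ by an element of $\mu_{Q+1}$ gives the required determinant. By (8), the lines contribute no nonzero fixed vectors. So $j=1$ and $j=3$ both occur, contradicting $(*)$.

**Unitary pairs with $H=\{\pm1\}$.** Here $A\equiv B\equiv1\pmod{p-1}$, so $W=F_1$ and
$$P(1,t)=F_1(1,t)+F_1(1,-t).$$
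The traces of $\mathcal F_1$ are real and $Z(\Sigma)$ has odd order. So $G_1$ is the simple group $PSU_n(Q)$.

Let $\mathcal F_1'$ be the pullback of $\mathcal F_1$ by $t\mapsto-t$. Since $B$ is odd, Weil's bound gives
$$\sum_tF_1(1,t)F_1(1,-t)=q'\sum_{x^B=y^B}\psi(x^A+y^A)=O(q'^{3/2}).$$
Hence the two sheaves are not geometrically isomorphic.

The group $PSU_n(Q)$ has exactly one irreducible character of degree $A-1=(Q^n-Q)/(Q+1)$ [16]. So the joint geometric group of $\mathcal F_1$ and $\mathcal F_1'$ cannot be the graph of an automorphism. By Goursat's lemma it is the full product.

Consequently, $F_1(1,t)/\sqrt{q'}$ and $F_1(1,-t)/\sqrt{q'}$ range independently over their common set of values. This set contains $0$, attained at $t=0$, and some $z\ne0$, since the mean square is $1$. Then $P/\sqrt{q'}$ takes both values $z$ and $2z$, contradicting $(*)$.

Only (F1)–(F4) remain, and Theorem 2 is proved. ∎
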